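\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{The runaway rate for the Fokker--Planck equation with Coulomb collisions in a weak electric field: a spectral method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear Landau equation for electrons in a Maxwellian plasma with ion charge $Z$, under a weak constant electric field $E$. We prove the Kruskal--Bernstein formula: the thermal electrons run away at a rate equivalent to
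$\kappa E^{-3(1+Z)/16}\exp\big(-\frac1{4E}-\sqrt{(1+Z)/E}\,\big)$,
and we identify $\kappa>0$ in terms of two connection coefficients. This formula dates from 1962 and has so far rested on formal expansions and numerical computations. The proof adapts the spectral method of G.~Lebeau and M.~Puel for collision operators without spectral gap.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

The velocity distribution of electrons in a uniform electric field is described by
\begin{equation}\label{eq}
\partial_tf+E\,\partial_{v_3}f=\mathcal Cf,\qquad
\mathcal Cf=\frac1{r^2}\partial_r\big(r^2a(r)(\partial_rf+rf)\big)+\frac{b(r)}{r^2}\Delta f .
\end{equation}
Here $v=r\omega\in\RR^3$ with $\omega\in\mathbb S^2$, and $\Delta$ is the Laplacian of the sphere. We write $\mu=\omega_3$. With $M(v)=(2\pi)^{-3/2}e^{-r^2/2}$ and $m(r)=\int_{|v|<r}M$, the coefficients are
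$$
a(r)=\frac{m(r)}{r^3},\qquad b(r)=\frac1{2r}\Big(Z+\operatorname{erf}\frac r{\sqrt2}-\frac{m(r)}{r^2}\Big).
$$
Thus $\mathcal C$ is the Landau operator for Coulomb collisions with Maxwellian electrons and with fixed ions of charge $Z\ge0$ (see \cite[Section II]{LSF}), and $E$ is measured in units of the Dreicer field. We set $\zeta=1+Z$. For large $r$,
\begin{equation}\label{coef}
m=1+O(e^{-r^2/4}),\qquad rb=\frac\zeta2-\frac1{2r^2}+O(e^{-r^2/4}),
\end{equation}
and these expansions can be differentiated.

The friction $ra(r)$ decays like $r^{-2}$. However small $E$ is, the field therefore dominates beyond the critical speed $E^{-1/2}$, and electrons which diffuse past this speed can be accelerated indefinitely. They are called \emph{runaway electrons}. As $E\to0$ one expects $f\simeq\rho(t)M$, with a density $\rho$ that decreases very slowly. The problem is to find the rate of this decrease.

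The operator $\mathcal C$ has no spectral gap, and the field is not a small perturbation at large velocities. Lebeau and Puel \cite{LP} met the same two obstructions for the transport term of a Fokker--Planck equation with heavy tails. Their idea is to compute the first eigenvalue of the complete operator. They rescale large velocities to obtain an equation without parameter, and Green's formula expresses the eigenvalue through a connection coefficient of that equation. Testing the evolution against the eigenfunction then gives the time scale and the limit law.

We apply this idea to \eqref{eq}. The eigenvalue is now exponentially small, and the problem does not reduce to an ordinary differential equation. There are also two equations without parameter, at the speeds $E^{-1/4}$ and $E^{-1/2}$. Most of the work consists in connecting them.

\medskip
\noindent{\bf Outline of the paper.}
The rest of this section reviews what is known and states the theorem. Section \ref{spec} computes the first eigenvalue and constructs its eigenfunctions. Section \ref{mom} deduces the behaviour of the solutions by the moment method.

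\subsection{Previous results}

\noindent{\bf Properties of the operator.}
Let $\Omega=\RR^3\setminus\{0\}$ and $\Omega_n=\{1/n<r<n\}$. Equation \eqref{eq} reads $\partial_tf=\cL_E^*f$, where
$$
\cL_E=a\,\partial_r^2+\Big(a'+\frac{2a}r-ra\Big)\partial_r+\frac b{r^2}\Delta+E\,\partial_{v_3}
$$
is elliptic with smooth coefficients in $\Omega$. Let $V_t$ be the diffusion generated by $\cL_E$. By the solution of \eqref{eq} with datum $f_0$ we mean the density of $V_t$ when $V_0$ has density $f_0$. The following facts are classical; see \cite{Pi} for the general theory.

\begin{proposition}\label{basic}
Let $0\le E\le1$.
\begin{enumerate}
\item The process $V_t$ reaches neither $0$ nor infinity, and $\mathbb E_v\cosh|V_t|\le e^{Ct}\cosh|v|$. The maximum principle holds for bounded functions in a punctured ball, with no condition at the origin.
\item For $E=0$, nonnegative solutions of $\cL_0\psi=0$ in $\Omega$ are constant, and $f(t)\to M$ in $L^1$ for every probability density $f_0$.
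\item The operators $-\cL_E$ and $-\cL_E^*$, with Dirichlet conditions on $\Omega_n$, have a common principal eigenvalue $\gamma_n>0$, with positive eigenfunctions $\psi_n$ and $\phi_n$. The sequence $\gamma_n$ decreases.
\end{enumerate}
\end{proposition}

Indeed, the first item follows from $\cL_E\cosh r\le C\cosh r$ and from $\cL_Er^{-1/2}\le0$ near $0$. The second holds because $\cL_0$ is symmetric for the probability $M\,dv$, so that the process is positive recurrent. The third is the Krein--Rutman theorem. The \emph{principal eigenvalue} in the whole space is
$$
\gamma(E)=\lim_{n\to\infty}\gamma_n .
$$

\noindent{\bf The formal runaway rate.}
The question was raised by Dreicer \cite{Dr}. Gurevich \cite{Gu} and Lebedev \cite{Le} gave approximate solutions. Kruskal and Bernstein \cite{KB1,KB2} matched formal expansions in five regions of velocity space and arrived, for $Z=1$, at the rate
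\begin{equation}\label{KB}
\text{const}\cdot E^{-3\zeta/16}\exp\Big(-\frac1{4E}-\sqrt{\frac\zeta E}\,\Big),
\end{equation}
with an undetermined constant. The expression for general $Z$ is due to Connor and Hastie \cite{CH} and to Cohen \cite{Co}. The constant was evaluated numerically \cite{KSWF,Co}. Formula \eqref{KB} and its relativistic version are the standard description of primary runaway generation in tokamaks \cite{BAHL}. The velocity scales used below come from these works. The runaway probability, which solves the adjoint equation, was used by Karney and Fisch \cite{KF}; see also \cite{LBBB}.

\medskip
\noindent{\bf Rigorous results.}
He, H\"ofer, Ji and Winter \cite{HHJW} recently proved the runaway effect for a nonlinear Landau model in a perturbative framework, and obtained the growth of the mean velocity and of the temperature. This is a different question from the weak-field rate. Sharp exponentially small rates are known for diffusions with small noise crossing a nondegenerate saddle \cite{BGK,LMS}, and we borrow from that theory the comparison of an eigenvalue with a capacity. Those theorems do not apply here, because the angular noise is not small at the critical speed. This is the origin of the term $\sqrt{\zeta/E}$. We know of no earlier proof of \eqref{KB}.

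\subsection{Main theorem}

\begin{theorem}\label{main}
Let $Z\ge0$ and $\zeta=1+Z$.
\begin{enumerate}
\item As $E\to0^+$,
$$
\gamma(E)=\kappa\,E^{-3\zeta/16}\exp\Big(-\frac1{4E}-\sqrt{\frac\zeta E}\,\Big)(1+o(1)),
\qquad
\kappa=\frac{d_-d_+}{2\sqrt\pi}\,\zeta^{-3\zeta/16}e^{-\zeta/4}.
$$
The connection coefficients $d_-$ and $d_+$, defined by \eqref{dminus} and \eqref{dplus}, are positive and finite, and depend only on $\zeta$.
\item Let $f_0$ be a probability density with $\int f_0e^{|v|}dv<\infty$, and let $f^E$ be the solution of \eqref{eq} with datum $f_0$. For every $R>0$ and every choice of times $T_E\to\infty$,
$$
\lim_{E\to0^+}\ \sup_{t\ge T_E}\ \int_{|v|\le RE^{-1/2}}\big|e^{\gamma(E)t}f^E(t,v)-M(v)\big|\,dv=0 .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
In particular $f^E(t/\gamma(E))\to\rho(t)M$ in $L^1_{\rm loc}$ for $t>0$, where $\rho'+\rho=0$ and $\rho(0)=1$. The theorem concerns the linear nonrelativistic model \eqref{eq}, in which the background plasma is not heated. We do not obtain a closed form for $d_\pm$.
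\end{remark}

\noindent{\bf Rescaling.}
On functions of $(r,\mu)$ we have $\Delta=\partial_\mu(1-\mu^2)\partial_\mu$ and
\begin{equation}\label{r3}
r^3\cL_E=m\partial_r^2+\Big(m'-\frac mr-rm\Big)\partial_r+rb\,\Delta+Er^3\mu\,\partial_r+Er^2(1-\mu^2)\partial_\mu .
\end{equation}
We use two rescaled speeds,
$$
x=(E/\zeta)^{1/2}r^2,\qquad u=E^{1/2}r .
$$
For $x$ of order one the field starts to make the distribution anisotropic. If we write $f=Mw$ in the stationary equation and let $E\to0$ with $x$ fixed, we find
\begin{equation}\label{inner}
2x\,\partial_xw=\zeta H(x)w,\qquad H(x)=\tfrac12\Delta+x^2\mu .
\end{equation}
For $u$ of order one the field balances the friction. In the variable $U=E^{1/2}v$, the operator $\cG_E=E^{-3/2}\cL_E$ converges to
\begin{equation}\label{outer}
\cG_0=(\mu-u^{-2})\partial_u+\frac{1-\mu^2}u\partial_\mu+\frac\zeta{2u^3}\Delta .
\end{equation}

From now on $E$ is small. The constants $c,C>0$ may depend on $\zeta$, but not on $E$ or $n$.

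\section{Spectral study of the operator}\label{spec}

\subsection{The two model equations}

The angular variable will be described by the Laguerre operator
$$
\cH_0=q\partial_q^2+\partial_q+1-q,\qquad q\ge0 .
$$
For a polynomial $Q$ put $\langle Q\rangle=2\int_0^\infty Qe^{-2q}dq$, so that $\langle q\rangle=\langle q^2\rangle=\frac12$. The operator $\cH_0$ is formally symmetric, and $\cH_0(q^ne^{-q})=(n^2q^{n-1}-2nq^n)e^{-q}$. Hence $\cH_0e^{-q}=0$, and for each $Q$ there is a polynomial $P$, depending linearly on $Q$, such that
\begin{equation}\label{solve}
\cH_0(Pe^{-q})=(\langle Q\rangle-Q)e^{-q}.
\end{equation}
If $q=A(1-\mu)$ with $A>0$, then
\begin{equation}\label{lap}
\Delta=2A(q\partial_q^2+\partial_q)-\partial_qq^2\partial_q .
\end{equation}

\noindent{\bf The inner equation.}
Equation \eqref{inner} has the solution
$$
w(x,\mu)=\sum_{n\ge0}x^{2n}w_n(\mu),\qquad w_0=1,\qquad \big(4n-\tfrac\zeta2\Delta\big)w_n=\zeta\mu\,w_{n-1}.
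$$
Each $w_n$ is a polynomial of degree at most $n$, and $|w_n|\le(\zeta/4)^n/n!$ on $[-1,1]$ by the maximum principle. By Markov's inequality the series converges with all its derivatives. Since $w$ is positive for small $x$, the parabolic maximum principle gives $w>0$ for all $x\ge0$.

\begin{proposition}\label{propin}
Set $\widetilde w(x,q)=x^{-1/2-\zeta/8}e^{-\zeta x^2/4+\zeta x/2}\,w(x,1-q/x)$. There is $d_-\ge0$ such that
\begin{equation}\label{dminus}
\lim_{x\to\infty}\int_0^{2x}|\widetilde w(x,q)-d_-e^{-q}|^2dq=0 .
\end{equation}
\end{proposition}

\begin{proof}
The operator $H(x)$ is self-adjoint in $L^2(d\mu)$. Let $\lambda_0>\lambda_1>\cdots$ be its eigenvalues and $e_0>0$ its normalized first eigenfunction. The harmonic approximation at the nondegenerate well $\mu=1$ \cite{HS} gives $\lambda_n=x^2-(2n+1)x+o(x)$ for fixed $n$. In particular $\lambda_0-\lambda_1\ge x$ for large $x$.

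With $q=x(1-\mu)$ we have $H=x^2-x+x\cH_0-\frac12\partial_qq^2\partial_q$. Apply \eqref{solve} to $Q=-\frac12(q^2-2q)$, whose mean is $\frac14$. The function $e=\sqrt{2x}\,(1+P/x)e^{-q}$ then has norm $1+O(1/x)$, and $\|(H-x^2+x-\frac14)e\|=O(1/x)$. By the spectral theorem,
$$
\lambda_0=x^2-x+\tfrac14+O(1/x),\qquad \big\|e_0-e/\|e\|\big\|=O(x^{-2}).
$$
It follows that $\|(1-\mu)e_0\|=O(1/x)$. Now $(\lambda_0-H)\partial_xe_0$ is the projection of $2x(\mu-1)e_0$ on $e_0^\perp$, so $\|\partial_xe_0\|=O(1/x)$.

Write $w\exp\big(-\int_1^x\zeta\lambda_0(y)\frac{dy}{2y}\big)=\beta e_0+\varrho$ with $\varrho\perp e_0$. The norm of this function does not increase, and $\beta>0$. For large $x$,
$$
\beta'=(\varrho,\partial_xe_0),\qquad \tfrac12\big(\|\varrho\|^2\big)'\le-\tfrac\zeta2\|\varrho\|^2+\tfrac Cx\|\varrho\| .
$$
Thus $\|\varrho\|=O(1/x)$ and $\beta'=O(x^{-2})$, so $\beta$ has a limit. We conclude by inserting the expansions of $\lambda_0$ and $e_0$.
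\end{proof}

\noindent{\bf The outer equation.}
For $E\ge0$ let $U_t$ be the diffusion generated by $\cG_E$. Let $\tau$ be its hitting time of $\{u\le1/4\}$, and let $p_E(U)=\mathbb P_U(\tau<\infty)$. The function $h_0=1-p_0$ is the runaway probability for \eqref{outer}, and it depends only on $(u,\mu)$. For $A>1$ put $k=A-1$, $u=(A/k)^{1/2}$ and
$$
B(A)=\frac{e^{\zeta k/2}}{uk\,(k/u)^{\zeta/4}}\int_0^{2A}2(1-q)e^{-q}\,h_0(u,1-q/A)\,dq .
$$
Fix a smooth nondecreasing function $\xi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We define
\begin{equation}\label{dplus}
d_+=\lim_{\Lambda\to\infty}B_\Lambda,\qquad B_\Lambda=\int B(\Lambda z)\xi'(z)\,dz .
\end{equation}
This coefficient measures the way $h_0$ vanishes at the critical speed $u=1$. The existence of the limit is part of Proposition \ref{propJ}, which also shows that it does not depend on $\xi$.

\begin{proposition}\label{propout}
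Let $W=e^{-U_3}$. For small $E>0$ the following hold in $\{u\ge1/4\}$.
\begin{enumerate}
\item We have $p_E\le CW$. There is a function $\widetilde W$, smooth for $u>1/4$, such that $W\le\widetilde W\le CW$ and $\cG_E\widetilde W\le-W/2$.
\item Given $1<u_1<R$, there is $c>0$ such that, for $E$ small enough, $p_E\ge c$ when $u\le R$, and $1-p_E\ge c$ when $u_1\le u\le R$.
\item As $E\to0$, $1-p_E\to h_0$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\{u\ge1/8\}$ the coefficients of $\cG_E$ are bounded and converge uniformly to those of $\cG_0$. We modify them in $\{u<1/8\}$, which plays no role. The law of the process is then weakly continuous at $E=0$, jointly in $E$ and in the starting point \cite[Chapter 11]{SV}. So if an open set of paths has positive probability for $E=0$, its probability is bounded below for small $E$ and nearby starting points.

For $E=0$ the direction $\omega$ performs a nondegenerate diffusion, while $du/dt=\mu-u^{-2}$. By the support theorem \cite{SV2}, every neighbourhood of a path made of a smooth $\omega(t)$ and of the corresponding $u(t)$ has positive probability. Starting from $u\le R$, we may turn $\omega$ to $-e_3$ in unit time and keep it there. This path enters $\{u<1/4\}$ before time $R+2$. By compactness,
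\begin{equation}\label{capt}
\mathbb P_U(\tau\le R+2)\ge c_R>0\qquad\text{for }u\le R\text{ and }E\text{ small}.
\end{equation}

Since $\cG_EW=(-1+O(1/u))W$, there is $R_1\ge1$ such that $\cG_EW\le-W/2$ for $u\ge R_1$. Hence the probability of reaching $\{u\le2R_1\}$ is at most $CW$, and so is $p_E$. Let $0\le\chi_1\le1$ be smooth, equal to $1$ for $u\le R_1$ and to $0$ for $u\ge2R_1$. Put $\Phi=\mathbb E_U\int_0^\tau\chi_1(U_t)dt$. By \eqref{capt} and the strong Markov property, $\Phi$ is bounded uniformly in $E$, and therefore $\Phi\le CW$. As $\cG_E\Phi=-\chi_1$, the function $\widetilde W=W+C_1\Phi$ has the required properties for $C_1$ large.

The first bound of item 2 follows from \eqref{capt}. For the second, we turn $\omega$ to $e_3$ so quickly that $u$ remains larger than $1$, and keep it there. This path reaches the region where $CW<1/2$, and in that region $1-p_E\ge1/2$.

Finally, $\cG_E\widetilde W\le-c\widetilde W$ gives $\mathbb P_U(T<\tau<\infty)\le Ce^{-cT}W$, uniformly in $E$. For $E=0$ the paths cross $\{u=1/4\}$ transversally, so $\tau\wedge T$ is almost surely a continuous function of the path. Thus $\mathbb P_U(\tau\le T)$ converges as $E\to0$ for almost every $T$. Letting $T\to\infty$ proves item 3.
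\end{proof}

\subsection{Intermediate velocities: approximate solutions}

We now cover the whole range between the two models by a single ansatz. Let $k=k(u)$ be the positive root of
\begin{equation}\label{defk}
u^2=1+\frac1k-E\zeta k^2 .
\end{equation}
It decreases from $k(0)\sim(E\zeta)^{-1/2}$ to $0$. Define
$$
A=u^2k,\qquad \theta=\frac1{1+2E\zeta k^3},\qquad S=-\frac\zeta2k-\frac{E\zeta^2}4k^4,\qquad
\alpha=(Ak\theta)^{1/2}\Big(\frac ku\Big)^{\zeta/4}.
$$
We use the coordinates $(s,q)$ given by
$$
ds=\frac{du}\ell,\qquad \ell=\frac u{2k\theta},\qquad q=A(1-\mu)\in[0,2A],
$$
and a dot denotes $\partial_s$. From \eqref{defk} we get $k'=-2uk^2\theta$ and $S'=\zeta uk^2$. With $\sigma=\dot A/A$, this gives
\begin{equation}\label{dots}
\dot k=-A,\quad \frac{\dot u}u=1-u^2+\frac3{2k},\quad \dot\theta=3u^2\theta(1-\theta),\quad
\theta\sigma=\frac1k-u^2\theta,\quad \dot S=\frac{\zeta A}{2\theta}.
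\end{equation}

Since $A=1+k-E\zeta k^3$ is concave in $k$, the function $u\mapsto A$ increases from $0$ to a maximum of order $E^{-1/2}$ and then decreases to $1$. We call these two parts the left and the right branch. For $\Lambda\ge2$ we write
$$
I(\Lambda)=\{A\ge\Lambda\}=\{u_-(\Lambda)\le u\le u_+(\Lambda)\}.
$$
On $I(2)$ we have $k\ge1$, $u^2\le2$ and $r^2\ge cE^{-1/2}$. Finally, set
$$
\Gamma=(E\zeta)^{-3\zeta/16}e^{S(0)} .
$$

\begin{lemma}\label{ends}
We have
\begin{gather}
\int_{I(\Lambda)}\frac{ds}A\le\frac C\Lambda,\label{length}\\
\Gamma=\zeta^{-3\zeta/16}e^{-\zeta/4}E^{-3\zeta/16}\exp\Big(-\frac1{4E}-\sqrt{\frac\zeta E}\,\Big)(1+o(1)).\label{Gamma}
\end{gather}
Let $E\to0$ with $A$ in a compact subset of $[2,\infty)$. On the right branch, $k-(A-1)\to0$, $\theta\to1$ and $S+\zeta k/2\to0$. On the left branch, $x/A\to1$, $\theta\to0$, $k\theta\to\frac12$ and
\begin{equation}\label{left}
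\alpha e^S=2^{-1/2}\,\Gamma\,e^{r^2/2}\,x^{1/2-\zeta/8}e^{-\zeta x^2/4+\zeta x/2}(1+o(1)).
\end{equation}
All these limits are uniform.
\end{lemma}

\begin{proof}
The integral equals $\int A^{-2}dk$. Where $\frac16\le E\zeta k^2\le\frac12$ we have $A\ge k/2$, and this part contributes $O(E^{1/2})$. This is $O(1/\Lambda)$ if $I(\Lambda)$ is not empty. Elsewhere $|dA/dk|\ge\frac12$. This proves \eqref{length}.

Put $\eta=(E\zeta)^{1/2}$. At $u=0$ we have $\eta^2k^3=k+1$, so $k=\eta^{-1}+\frac12-\frac38\eta+O(\eta^2)$. Therefore
$$
S(0)=-\tfrac\zeta4(k^2+3k)=-\tfrac\zeta4\big(\eta^{-2}+4\eta^{-1}+1\big)+O(\eta),
$$
which is \eqref{Gamma}.

On the right branch $k$ is bounded and the claims are immediate. On the left branch $u\to0$ and $\eta k\to1$. Hence $x=A/(\eta k)\sim A$ and $k\theta\to\frac12$. Also $(k/u)^{\zeta/4}=k^{3\zeta/8}A^{-\zeta/8}$. By \eqref{defk}, $ES'=u-u^3+u/k$, so that
$$
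S-S(0)=\frac{r^2}2-\frac{\zeta x^2}4+\frac{\zeta x}2+o(1).
$$
Formula \eqref{left} follows.
\end{proof}

Let $N\in\RR$ and $A_0\ge\max(2,|N|)$. We call \emph{symbol} a polynomial in $u^2$, $1/k$, $\theta$, $1/A$ and $N/A$, with coefficients depending only on $\zeta$. A symbol is bounded on $I(A_0)$, independently of $E$, $N$ and $A_0$. By \eqref{dots}, the derivative in $s$ of a symbol is a symbol, and so are the logarithmic derivatives of $u,k,A,\theta,\ell$ and $\alpha$.

\begin{lemma}\label{conj}
Put $D=\partial_s+\sigma q\partial_q$ and $j=1+\theta(1-2q)$. On $I(2)$, and on functions of $(s,q)$,
$$
\cH:=e^{-S}r^3\cL_E\,e^S=\zeta A\,\cH_0+\cH_1+\cH_2+\cH_3,
$$
where
\begin{align*}
\cH_1&=jD-2u^2(1-\theta)-2u^2q\partial_q-\tfrac\zeta2\partial_qq^2\partial_q,\\
\cH_2&=\frac{2\theta(1-\theta)}{\zeta A}\Big(D^2-\Big(\frac{\dot\ell}\ell+\frac{\dot u}u\Big)D\Big)+\frac{u^2}Aq^2\partial_q-\frac{u^2(1-u^2+1/k)}{2\zeta A^2}\Delta .
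\end{align*}
The operator $\cH_3$ has order two. Its coefficients and their derivatives are $O(E^n)$ for every $n$.
\end{lemma}

\begin{proof}
The remainders in \eqref{coef} are $O(e^{-cE^{-1/2}})$ on $I(2)$, and the change of variables and the conjugation cost only powers of $1/E$. These remainders form $\cH_3$. Without them, \eqref{r3} becomes
$$
E\partial_u^2-\Big(u-u^3\mu+\frac Eu\Big)\partial_u+u^2(1-\mu^2)\partial_\mu+\Big(\frac\zeta2-\frac E{2u^2}\Big)\Delta .
$$
From \eqref{defk} and $S'=\zeta uk^2$ we compute
\begin{gather*}
S'(ES'-u+u^3\mu)=\zeta A(1-q),\qquad E(S''-S'/u)=-2u^2(1-\theta),\\
2ES'-u+u^3\mu=\ell j,\qquad \frac E{\ell^2}=\frac{2\theta(1-\theta)}{\zeta A},\qquad \frac E{u^2}=\frac{u^2(1-u^2+1/k)}{\zeta A^2}.
\end{gather*}
It remains to use $\partial_u=\ell^{-1}D$, $(1-\mu^2)\partial_\mu=-(2-q/A)q\partial_q$ and \eqref{lap}.
\end{proof}

By \eqref{lap}, the coefficients of $A\cH_2$ are polynomials in $q$ over the symbols, like those of $\cH_1$. Let $\cH^*$ be the formal adjoint of $\cH$ for $ds\,dq$. Since $r^{-3}dv=2\pi\,ds\,dq/(2Ak\theta)$ after integration in the azimuth,
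\begin{equation}\label{dual}
F=2Ak\theta\,e^{-S}X\quad\Longrightarrow\quad e^S\cL_E^*F\,dv=2\pi\,\cH^*X\,ds\,dq .
\end{equation}
Put $\alpha_N=\alpha\exp(N\int ds/A)$, the integral starting at $u_-(A_0)$. By \eqref{length}, $c\le\alpha_N/\alpha\le C$ on $I(A_0)$.

\begin{proposition}\label{quasi}
There are polynomials $P_N$ and $P^*$ in $q$, whose coefficients are symbols, such that on $I(A_0)$
\begin{align}
\cH\big[\alpha_N(1+P_N/A)e^{-q}\big]&=\alpha_NA^{-1}\big(Ne^{-q}+O(e^{-q/2})\big),\label{q1}\\
\cH\big[\alpha_NA^{-2}\big]&=\alpha_NA^{-1}\big(\zeta(1-q)+O((1+q)/A)\big),\label{q2}\\
\cH^*\big[\alpha^{-1}(1+P^*/A)e^{-q}\big]&=\alpha^{-1}A^{-1}O(e^{-q/2}).\label{q3}
\end{align}
The implied constants do not depend on $E$, $N$ or $A_0$.
\end{proposition}

\begin{proof}
We have $\cH_1(\alpha e^{-q})=\alpha Qe^{-q}$, with
$$
Q=j\Big(\frac{\dot\alpha}\alpha-\sigma q\Big)-2u^2(1-\theta)+2u^2q-\frac\zeta2(q^2-2q).
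$$
Now $\langle j\rangle=1$ and $\langle jq\rangle=(1-\theta)/2$. Moreover \eqref{dots} gives
$$
\frac{\dot\alpha}\alpha=\frac12\big(\sigma+2u^2-3u^2\theta\big)-\frac\zeta4\Big(1+\frac3{2k}\Big).
$$
Therefore
\begin{equation}\label{mean}
\langle Q\rangle=\frac{\theta\sigma+u^2\theta}2-\frac{3\zeta}{8k}=\frac{4-3\zeta}8\,\frac{u^2}A=O(1/A).
\end{equation}
This cancellation is the reason for the choice of $\alpha$, and so for the exponent $3\zeta/16$.

Replacing $\alpha$ by $\alpha_N$ replaces $Q$ by $Q_N=Q+jN/A$, whose mean is $\langle Q\rangle+N/A$. By \eqref{solve} we can choose $P_N$ with $\zeta\cH_0(P_Ne^{-q})=(\langle Q_N\rangle-Q_N)e^{-q}$. The left side of \eqref{q1} is then $\alpha_N\langle Q_N\rangle e^{-q}$, plus the action of $\cH_1$ on the corrector and of $\cH_2+\cH_3$ on the whole function. Each of these last terms is bounded by $\alpha_NA^{-1}e^{-q}$ times a fixed polynomial in $q$. This proves \eqref{q1}. Formula \eqref{q2} is read directly from Lemma \ref{conj}.

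Write $\cH_1=j\partial_s+\mathcal B$, where $\mathcal B$ differentiates only in $q$. Then $\cH_1^*(\alpha^{-1}e^{-q})=\alpha^{-1}Q^*e^{-q}$, with
$$
Q^*=j\,\dot\alpha/\alpha-\partial_sj+e^q\mathcal B^*e^{-q}.
$$
We have $\langle\partial_sj\rangle=0$. Also $\int_0^\infty e^{-q}\mathcal B^*e^{-q}dq=\int_0^\infty e^{-q}\mathcal Be^{-q}dq$, because the coefficients of the derivatives in $\mathcal B$ vanish at $q=0$. Hence $\langle Q^*\rangle=\langle Q\rangle$, and \eqref{q3} follows in the same way as \eqref{q1}.
\end{proof}

\subsection{Return to the exact equation}

Fix $r_0$ small and $R_0$ large so that, for all small $E$,
\begin{equation}\label{lyap}
\cL_Er\ge c/r\quad(r\le r_0),\qquad \cL_Er^4\le-r\quad(R_0\le r\le\tfrac12E^{-1/2}).
\end{equation}
Fix also a radial $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\{r_0\le r\le R_0\}$. Define
$$
h(v)=\mathbb E_v\exp\Big(-\int_0^\infty\chi(V_t)\,dt\Big).
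$$
This is the probability of running away when electrons are removed at the rate $\chi$. It depends only on $(r,\mu)$, and
$$
\cL_Eh=\chi h,\qquad 0\le h\le1 .
$$
We put $\widehat h=h/(\alpha e^S)$.

\begin{proposition}\label{proph}
There are constants $A_0$ and $\Lambda_0\ge2A_0$ such that, for small $E$:
\begin{enumerate}
\item $\widehat h\le C(e^{-q/2}+A^{-2})$ on $I(A_0)$;
\item for each $\Lambda\ge A_0$, $h\le C_\Lambda\Gamma e^{r^2/2}$ when $u\le u_-(\Lambda)$;
\item $\widehat h\ge c$ when $u_-(\Lambda_0)\le u\le u_-(2\Lambda_0)$ and $q\le1$.
\end{enumerate}
Moreover, as $E\to0$, $\sup_{u\le1/4}h\to0$, and $h\to h_0$ pointwise in the variables $(u,\mu)$ for $u>1/4$.
\end{proposition}

\begin{proof}
{\bf Step 1: barriers on $I(A_0)$.}
For positive $K$ and $N$ set
$$
\Psi_\pm=e^S\alpha_{\mp N}\big[(1+P_{\mp N}/A)e^{-q}\pm KA^{-2}\big].
$$
By \eqref{q1} and \eqref{q2}, if $A_0\ge N$ is large enough,
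$$
\pm\frac A{\alpha_{\mp N}}\,\cH(e^{-S}\Psi_\pm)\le-Ne^{-q}+C_1+\frac{K\zeta}2(3-q),
$$
where $C_1$ does not depend on $K$ or $N$. Take $K\ge2C_1/\zeta$ and $N=e^4(C_1+2K\zeta)$. Considering $q\ge4$ and $q\le4$ separately, we see that the right side is nonpositive. Hence
$$
\cL_E\Psi_+\le0\le\cL_E\Psi_-\qquad\text{on }I(A_0).
$$
We have $|P_{\mp N}|e^{-q}/A\le\frac12e^{-q}+CA^{-2}$, with $C$ independent of $N$. Taking $K$ large from the start, we therefore also obtain
$$
c\,\alpha e^SA^{-2}\le\Psi_+\le C\alpha e^S(e^{-q/2}+A^{-2}),\qquad \Psi_-\le C\alpha e^S .
$$
The logarithmic derivative of $\alpha e^SA^{-2}$ is $\zeta A/(2\theta)+O(1)$. We enlarge $A_0$ so that this function increases on $I(A_0)$, and $A_0$ is fixed from now on.

{\bf Step 2: upper bounds.}
Let $r_1$ and $r_2$ be the radii corresponding to $u_-(A_0)$ and $u_-(2A_0)$, and let $h_i=\max_{r=r_i}h$. By Lemma \ref{ends}, $\alpha e^S$ stays between two positive constants at $u_+(A_0)$. As $\chi=0$ on $I(A_0)$, the maximum principle gives
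\begin{equation}\label{up1}
h\le C\Psi_++h_1\qquad\text{on }I(A_0).
\end{equation}

For smaller velocities, take a smooth $\xi_0$ with $0\le\xi_0\le1$, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge R_0$. Put
$$
\Psi_0(r)=C_0+\int_0^r\frac{\xi_0(y)}{y^2a(y)M(y)}\exp\Big(-E\int_0^y\frac{dz}{a(z)}\Big)dy .
$$
For $r\ge R_0$ we have $\cL_E\Psi_0=-E(1-\mu)\Psi_0'\le0$. For $C_0$ large it follows that $\cL_E\Psi_0\le\chi\Psi_0$ in $\Omega$. Since $Er_2^4$ is bounded, $\Psi_0$ is comparable to $e^{r^2/2}$ for $r\le r_2$. Thus
\begin{equation}\label{up2}
h\le Ch_2\,e^{(r^2-r_2^2)/2}\qquad\text{for }r\le r_2 .
\end{equation}
Because $r_2^2-r_1^2\to\infty$, this gives $h_1\le h_2/2$. Then \eqref{up1} and \eqref{left} give $h_2\le C\Gamma e^{r_2^2/2}$, and \eqref{up2} gives $h\le C\Gamma e^{r^2/2}$ for $r\le r_2$.

In particular $h_1\le C\alpha e^SA^{-2}$ at $u_-(A_0)$, and by monotonicity on all of $I(A_0)$. So \eqref{up1} proves item 1. Item 2 follows from the bound for $r\le r_2$, from item 1 and from \eqref{left}.

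{\bf Step 3: lower bound and limit.}
We have $h\ge1-p_E$, and $u_+(A_0)$ has a limit larger than $1$. By Proposition \ref{propout}, $h\ge c$ at $u_+(A_0)$. The maximum principle then gives
$$
h\ge c\,\Psi_--C\,(\alpha e^S)\big|_{u=u_-(A_0)}\qquad\text{on }I(A_0).
$$
If $\Lambda_0$ is large, then $\Psi_-\ge c\,\alpha e^S$ for $A\ge\Lambda_0$ and $q\le1$. By \eqref{left}, the last term is $o(\alpha e^S)$ between $u_-(\Lambda_0)$ and $u_-(2\Lambda_0)$. This proves item 3.

At $u=1/4$ we have $S\le-cE^{-1/2}$, and $\alpha$ is bounded by a power of $1/E$. So item 1 and the maximum principle give $\sup_{u\le1/4}h\to0$. By the Markov property, $0\le h-(1-p_E)\le\sup_{u\le1/4}h$, and Proposition \ref{propout} completes the proof.
\end{proof}

\subsection{The connection problem}

\begin{proposition}\label{propJ}
The limit \eqref{dplus} exists, $d_-$ and $d_+$ are positive and finite, and
$$
J:=\int\chi hM\,dv=\frac{d_-d_+}{2\sqrt\pi}\,\Gamma\,(1+o(1)).
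$$
\end{proposition}

\begin{proof}
Fix $\Lambda\ge A_0$. In this proof $o(1)$ refers to $E\to0$ with $\Lambda$ fixed. Let $\xi_\Lambda=\xi(A/\Lambda)$, and let $\Sigma_-$ and $\Sigma_+$ be the left and right components of $\{\Lambda\le A\le2\Lambda\}$. On each of them $|\dot\xi_\Lambda|\,ds$ is a probability measure, with $\dot\xi_\Lambda\ge0$ on $\Sigma_-$ and $\dot\xi_\Lambda\le0$ on $\Sigma_+$. Their lengths in $s$ are bounded, by \eqref{length}.

On $\Sigma_\pm$ the variable $q$ is at most $4\Lambda$, and $\theta(1-\theta)\to0$. Every term of $\cH_2$ containing $\partial_s$ has the factor $\theta(1-\theta)$, and this factor persists under differentiation. Hence
\begin{equation}\label{comm}
[\cH^*,\xi_\Lambda]=-j\,\dot\xi_\Lambda+\mathcal R,
\end{equation}
where $\mathcal R$ is a first order operator, supported in $\Sigma_-\cup\Sigma_+$, whose coefficients are $o(1)$.

{\bf Step 1: from the thermal velocities to $\Sigma_-$.}
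Let $F$ be equal to $(1-\xi_\Lambda)Mw(x,\mu)$ for $u\le u_-(2\Lambda)$, and to $0$ elsewhere. Green's formula gives
$$
\int\chi hF\,dv=\int h\,\cL_E^*F\,dv .
$$
The origin does not contribute. Indeed $h$ is bounded, and a radial cutoff at scale $\eps$ creates terms of size $\eps^{-2}$ on a set of volume $O(\eps^3)$. The left side equals $J(1+O(E))$, and $J=O(\Gamma)$ by Proposition \ref{proph}.

We have $\cL_E^*(Mw)=M(\cL_0w-E\partial_{v_3}w+Ev_3w)$, and \eqref{inner} reads
$$
r\partial_rw=\tfrac\zeta2\Delta w+Er^4\mu w .
$$
On the support of $F$, the functions $r\partial_rw$, $r^2\partial_r^2w$, $\partial_\mu w$ and $\Delta w$ are bounded by $C_\Lambda Er^4$, and $Er^4\le C_\Lambda$. Using \eqref{r3} and \eqref{coef} for $r\ge1$, and these bounds alone for $r\le1$, we obtain
$$
|\cL_E^*(Mw)|\le C_\Lambda EM/r .
$$
By item 2 of Proposition \ref{proph}, the term $(1-\xi_\Lambda)\cL_E^*(Mw)$ contributes at most $C_\Lambda\Gamma E\int_0^{C_\Lambda E^{-1/4}}r\,dr=o(\Gamma)$.

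The other term is the commutator with the cutoff. On $\Sigma_-$ write $Mw=2Ak\theta e^{-S}X_1$. Lemma \ref{ends} gives $j\to1$ and
$$
\alpha X_1=2^{-1/2}(2\pi)^{-3/2}\,\Gamma\,\widetilde w(A,q)(1+o(1)).
$$
The first derivatives of $X_1$ are bounded by $C_\Lambda\Gamma/\alpha$, because
$$
\dot S-r\dot r=\frac{\dot u}u\,\frac{u^2}E\Big(\frac1k-u^2\Big)
$$
is bounded on $\Sigma_-$. By \eqref{dual} and \eqref{comm},
\begin{equation}\label{J1}
2\sqrt\pi\,\frac J\Gamma=\iint_{\Sigma_-}\widehat h\,\widetilde w(A,q)\,\dot\xi_\Lambda\,ds\,dq+o(1).
\end{equation}
Take $\Lambda=\Lambda_0$. Since $w>0$, item 3 of Proposition \ref{proph} shows that
\begin{equation}\label{Jpos}
\liminf_{E\to0}J/\Gamma>0 .
\end{equation}

{\bf Step 2: from $\Sigma_-$ to $\Sigma_+$.}
Let $X=\alpha^{-1}(1+P^*/A)e^{-q}$. The function $2Ak\theta e^{-S}\xi_\Lambda X$ is smooth in $v$ and is supported in $I(\Lambda)$, where $\cL_Eh=0$. So \eqref{dual} gives
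$$
\iint\alpha\widehat h\;\cH^*(\xi_\Lambda X)\,ds\,dq=0 .
$$
We have $\widehat h\le C$. By \eqref{q3} and \eqref{length}, the term $\xi_\Lambda\cH^*X$ contributes $O(1/\Lambda)$. So does $P^*/A$ in the commutator \eqref{comm}. Therefore
$$
\iint_{\Sigma_-}\widehat h\,e^{-q}\,\dot\xi_\Lambda\,ds\,dq
=\iint_{\Sigma_+}\widehat h\,j\,e^{-q}\,|\dot\xi_\Lambda|\,ds\,dq+O(1/\Lambda)+o(1).
$$
On $\Sigma_+$ we have $j\to2(1-q)$ and $|\dot\xi_\Lambda|\,ds=\xi'(A/\Lambda)\,|dA|/\Lambda$. Write the last integral in the variables $(u,\mu)$. Lemma \ref{ends}, the convergence $h\to h_0$ and dominated convergence show that it tends to $B_\Lambda$. Thus
\begin{equation}\label{J2}
\iint_{\Sigma_-}\widehat h\,e^{-q}\,\dot\xi_\Lambda\,ds\,dq=B_\Lambda+O(1/\Lambda)+o(1).
\end{equation}

{\bf Step 3: matching.}
By item 1 of Proposition \ref{proph}, $\int_0^{2A}\widehat h^2dq\le C$, with $C$ independent of $\Lambda$. By the Cauchy--Schwarz inequality and \eqref{dminus}, we may replace $\widetilde w$ by $d_-e^{-q}$ in \eqref{J1}, with an error that tends to $0$ as $\Lambda\to\infty$. Together with \eqref{J2}, this gives
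$$
\lim_{\Lambda\to\infty}\ \limsup_{E\to0}\ \big|2\sqrt\pi\,J/\Gamma-d_-B_\Lambda\big|=0 .
$$
The quotient $J/\Gamma$ does not depend on $\Lambda$, and $d_-B_\Lambda$ does not depend on $E$. Hence $2\sqrt\pi J/\Gamma$ and $d_-B_\Lambda$ converge to the same finite limit. This limit is positive by \eqref{Jpos}. So $d_->0$, and $B_\Lambda$ converges to a positive number.
\end{proof}

\subsection{Computation of the eigenvalue}

We write $\gamma=\gamma(E)$ and $g=1-h$, and we recall that $W=e^{-\sqrt E\,v_3}$. Since $g\le p_E$ for $u\ge1/4$, we have $g\le CW$ in $\Omega$.

\begin{proposition}\label{propeig}
As $E\to0$, $\gamma=J(1+o(1))$. Along a subsequence in $n$, and after normalization, $\psi_n$ and $\phi_n$ converge locally uniformly in $\Omega$ to positive solutions of
$$
\cL_E\psi=-\gamma\psi,\qquad \cL_E^*\phi=-\gamma\phi .
$$
For small $E$ and large $n$ we have $\psi_n\le CW$ and $g/2\le\psi\le CW$. As $E\to0$, $\psi\to1$ locally uniformly in $\Omega$, and $\phi W\to M$ in $L^1$.
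\end{proposition}

Let $G_n=(\chi-\cL_E)^{-1}$ with Dirichlet conditions on $\Omega_n$. This operator preserves positivity. We first bound it on the weight
$$
\varpi=\big(r^{-1}+\min(r,E^{-1/2})\big)W\ \ge\ W .
$$

\begin{lemma}\label{green}
We have $G_n\varpi\le C\min(1+r,E^{-1/2})^4\,W\le CE^{-3/2}\varpi$.
\end{lemma}

\begin{proof}
Take a smooth radial function equal to $-r$ for $r\le r_0$ and to $r^4$ for $r\ge R_0$. Add a large constant to it and call the result $\Theta_1$. By \eqref{lyap}, $\Theta_1>0$ and $(\chi-\cL_E)\Theta_1\ge c\varpi$ for $u\le1/2$.

For $u\ge1/4$ put $\Theta_2=E^{-2}(\eps\widetilde W+p_E/64)$, with $\eps$ small and fixed. Proposition \ref{propout} gives $-\cL_E\Theta_2\ge\frac\eps2E^{-1/2}W\ge c\varpi$. We have $\Theta_1<\Theta_2$ near $u=1/4$ and $\Theta_2<\Theta_1$ near $u=1/2$, because $4^{-4}<1/64<2^{-4}$.

Let $\Theta$ be equal to $\Theta_1$ for $u\le1/4$, to $\Theta_2$ for $u\ge1/2$, and to $\min(\Theta_1,\Theta_2)$ in between. Locally it is a minimum of classical supersolutions. The maximum principle gives $G_n\varpi\le C\Theta$, which proves the lemma.
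\end{proof}

\begin{proof}[Proof of Proposition \ref{propeig}]
Normalize by $\max_{\operatorname{supp}\chi}\psi_n=1$ and $\int\chi\phi_n=\int\chi M$. The functions $g_n=G_n\chi$ increase to $g$, locally uniformly in $\Omega$, and $\cL_Eg_n=-\chi(1-g_n)$. Green's formula gives
\begin{equation}\label{id}
\gamma_n\int\phi_ng_n=\int\chi\phi_n(1-g_n).
\end{equation}
Hence $\gamma_n\le\max_{\operatorname{supp}\chi}(1-g_n)/g_n$, and $\gamma\le C\Gamma$ by Proposition \ref{proph}. We may therefore assume $\gamma_n\le E^3$.

By Lemma \ref{green},
$$
\int\phi_n\varpi=\int\phi_n(\chi+\gamma_n)G_n\varpi\le C+CE^{3/2}\int\phi_n\varpi,
$$
so that
\begin{equation}\label{tight}
\int\phi_n\varpi\le C .
\end{equation}
Similarly, with $N_n=\max(\psi_n/W)$,
$$
\psi_n=G_n\big((\chi+\gamma_n)\psi_n\big)\le g+\gamma_nN_nG_nW\le C(1+EN_n)W,
$$
so that $N_n\le C$. The same identity gives $\psi_n\ge(\min_{\operatorname{supp}\chi}\psi_n)\,g_n$.

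Harnack's inequality and interior estimates, uniform in $n$ and $E$, provide the limits $\psi$ and $\phi$. They also give compactness of $\psi$ and $\phi$ as $E\to0$. Every limit point of $\psi$, or of $\phi/M$, is a nonnegative solution of $\cL_0\psi=0$. It is constant by Proposition \ref{basic}, and equal to $1$ by the normalization. Thus $\psi\to1$ and $\phi\to M$ locally uniformly in $\Omega$, and in particular $\psi\ge g/2$.

By \eqref{tight}, for $1\le R\le E^{-1/2}$, the integral of $\phi_nW$ outside $\{1/R\le r\le R\}$ is at most $C/R$. The same holds for $\phi W$, so $\phi W\to M$ in $L^1$. Since $g\le CW$ and $g\to1$ pointwise in $v$, we get $\int\phi g\to1$. Finally we let $n\to\infty$ in \eqref{id}, using this tail bound with $R=E^{-1/2}$. We obtain
$$
\gamma\Big(\int\phi g+O(E^{1/2})\Big)=\int\chi\phi h=J(1+o(1)).\qedhere
$$
\end{proof}

Propositions \ref{propJ} and \ref{propeig}, together with \eqref{Gamma}, prove the first part of Theorem \ref{main}.

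\section{Proof of Theorem \ref{main}: the moment method}\label{mom}

\subsection{A priori estimates}

Let $P_t$ be the transition semigroup of $V_t$, so that $f^E(t)=P_t^*f_0$.

\begin{lemma}\label{contr}
We have $P_t\psi=e^{-\gamma t}\psi$ and $P_t^*\phi=e^{-\gamma t}\phi$. Consequently
\begin{equation}\label{moment}
\int f^E(t)\psi\,dv=e^{-\gamma t}\int f_0\psi\,dv,
\end{equation}
and the function $t\mapsto\int|e^{\gamma t}f^E(t)-\phi|\,\psi\,dv$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $P^n_t$ be the semigroup killed on leaving $\Omega_n$. Its kernel increases to that of $P_t$, and $P^n_t\psi_n=e^{-\gamma_nt}\psi_n$. Since $\psi_n\le CW\le C\cosh r$, Proposition \ref{basic} allows us to pass to the limit by dominated convergence. This gives the first identity and \eqref{moment}.

Fatou's lemma gives $P_t^*\phi\le e^{-\gamma t}\phi$. Both sides have the same finite integral against $\psi>0$, so they are equal. The last claim follows from $\int|P_t^*F|\,\psi\le\int|F|\,P_t\psi=e^{-\gamma t}\int|F|\,\psi$.
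\end{proof}

\subsection{Passage to the limit}

Let $f^0$ be the solution for $E=0$, and fix $T>0$. By Girsanov's theorem, the law on $[0,T]$ of the process stopped on leaving $\Omega_n$ converges in total variation as $E\to0$. For $E=0$, the probability of leaving $\Omega_n$ before time $T$ tends to $0$ as $n\to\infty$. Hence $f^E(T)\to f^0(T)$ in $L^1$, and so $f^E(T)\psi\to f^0(T)$ in $L^1_{\rm loc}(\Omega)$.

Since $\psi\le Ce^{|v|}$, we have $\int f_0\psi\to1$. By \eqref{moment}, the total mass of the nonnegative function $f^E(T)\psi$ tends to $1$. Its convergence to $f^0(T)$ therefore holds in $L^1(\RR^3)$. Also $\phi\psi=(\phi W)(\psi/W)\to M$ in $L^1$, by Proposition \ref{propeig}. Lemma \ref{contr} now gives
$$
\limsup_{E\to0}\ \sup_{t\ge T}\int|e^{\gamma t}f^E(t)-\phi|\,\psi\,dv\le\|f^0(T)-M\|_{L^1}.
$$
The right side tends to $0$ as $T\to\infty$, by Proposition \ref{basic}. Thus, if $T_E\to\infty$,
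\begin{equation}\label{final}
\sup_{t\ge T_E}\int|e^{\gamma t}f^E(t)-\phi|\,\psi\,dv\longrightarrow0 .
\end{equation}

It remains to remove the weight on $\{u\le R\}$. By Proposition \ref{proph}, $g\ge1/2$ for $u\le1/4$. The Markov property then gives $g\ge p_E/2$ for $u\ge1/4$. By Propositions \ref{propout} and \ref{propeig}, $\psi\ge c_R>0$ on $\{u\le R\}$. Moreover
$$
\int_{u\le R}|\phi-M|\,dv\le e^R\int|\phi W-MW|\,dv\longrightarrow0 .
$$
Together with \eqref{final}, this proves the second part of Theorem \ref{main}.\hfill$\square$

\end{document}
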